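\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\defeq}{\vcentcolon=}

\title{The functional $L^p$-Santal\'o inequality:\\ A proof by two triangular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional $L^p$-Santal\'o inequality states that, after a suitable translation, the $L^p$-Mahler integral of a function is at most that of $|x|^2/2$. It was obtained via the Fokker--Planck heat flow by Nakamura--Tsuji for even functions, and by Cordero-Erausquin--Fradelizi--Langharst and Mastrantonis without symmetry. This note gives a short and elementary proof. We transport two correlated Gaussian vectors, one by a lower triangular map and the other by an upper triangular map. The sharp bound then follows from integration by parts, the inequality $t\geq 1+\log t$, and Jensen's inequality. The proof covers every $p\in(0,\infty)$ and requires no convexity, regularity, or growth assumption.
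\end{abstract}

\section{Introduction}

Berndtsson, Mastrantonis, and Rubinstein \cite{BMR} introduced $L^p$-polarity and $L^p$-Mahler volumes of convex bodies by replacing the supremum in the support function with an exponential average. Mastrantonis \cite{Mas} carried these notions over to convex functions, and proved that $|x|^2/2$ maximizes the resulting $L^p$-Mahler integral, once each function is optimally translated. The aim of this note is to give a simpler proof of that theorem.

\subsection{\texorpdfstring{The $L^p$-Legendre transform and Mahler integral}{The Lp-Legendre transform and Mahler integral}}

We follow the notation of \cite{Mas}. For a measurable $f:\R^n\to\R\cup\{\infty\}$, write
\[
V(f)\defeq\int_{\R^n}e^{-f(x)}dx,\qquad
b(f)\defeq\int_{\R^n}x\,\frac{e^{-f(x)}dx}{V(f)},\qquad
(T_af)(x)\defeq f(x+a)
\]
for its volume, its barycenter (when it exists), and its translates.

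\begin{definition}\label{def}
Let $p\in(0,\infty)$. For $f$ with $0<V(f)<\infty$, the $L^p$-Legendre transform and the $L^p$-Mahler integral are
\[
f^{*,p}(y)\defeq\frac1p\log\int_{\R^n}e^{p(\langle x,y\rangle-f(x))}\frac{e^{-f(x)}dx}{V(f)},
\qquad
\M_p(f)\defeq V(f)V(f^{*,p}).
\]
\end{definition}

Written out, with the convention $\infty^{-1/p}=0$,
\begin{equation}\label{explicit}
\M_p(f)=V(f)^{1+\frac1p}\int_{\R^n}\left(\int_{\R^n}e^{p\langle x,y\rangle-(p+1)f(x)}dx\right)^{-\frac1p}dy.
\end{equation}
In particular, adding a constant to $f$ does not change $\M_p(f)$. Completing the square gives $(|x|^2/2)^{*,p}(y)=\frac{p}{p+1}\frac{|y|^2}{2}-\frac{n}{2p}\log(1+p)$, and so
\begin{equation}\label{gauss}
\M_p(|x|^2/2)=(2\pi)^n\Big(\frac{p+1}{p}\Big)^{\frac n2}(1+p)^{\frac{n}{2p}}.
\end{equation}

\begin{theorem}\label{main}
Let $p\in(0,\infty)$. For a measurable $f:\R^n\to\R\cup\{\infty\}$ with $0<V(f)<\infty$,
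\[
\inf_{a\in\R^n}\M_p(T_af)\leq\M_p(|x|^2/2).
\]
If also $\int_{\R^n}|x|e^{-f(x)}dx<\infty$, then $\M_p(T_{b(f)}f)\leq\M_p(|x|^2/2)$.
\end{theorem}

For convex $f$, the first assertion is the main theorem of \cite[Theorem 1.11]{Mas}. It also contains the extension to functions satisfying $f(x)\geq c|x|+c'$ with $c>0$ \cite[Corollary 1.12]{Mas}. In the generality stated here, both assertions are due to Cordero-Erausquin--Fradelizi--Langharst \cite[Theorems 1.2 and 1.4]{CFL}. Only the proof is new.

\subsection{Relation to the heat flow and stochastic proofs}

Nakamura--Tsuji \cite{NT1} discovered the even case of Theorem \ref{main}, as an inequality for the Laplace transform, by proving monotonicity along the Fokker--Planck heat flow. The proofs in \cite{CFL,Mas} use the same flow. The argument in \cite{Mas} computes the evolution of $f^{*,p}$ and $\M_p(f)$, and estimates the latter by the Cram\'er--Rao inequality and the Brascamp--Lieb variance inequality. Without symmetry, one must also construct the $L^p$-Santal\'o point and follow it along the flow. Inequalities of this type belong as well to the theory of inverse Brascamp--Lieb inequalities for even or centered functions \cite{NT2,NT3}, where a general Gaussian saturation theorem reduces them to a computation with Gaussians. The proof below needs none of these tools.

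The limiting case $p=\infty$ is the functional Santal\'o inequality \cite{Ball,AKM,Lehec09}, which has an equivalent entropic form \cite{Fathi}. It has further proofs, including a doubling argument of Courtade--Wang \cite{CW}. The work closest in spirit to this note is the stochastic proof of Courtade--Fathi--Mikulincer \cite{CFM}, as simplified by Lehec \cite{Lehec25}. There, one measure is generated by a Brownian motion and the other by its time reversal. Those arguments concern $p=\infty$, and Lehec leaves their extension to the centered inverse Brascamp--Lieb inequalities as an open problem. We borrow the idea of reversal, but apply it to the order of the $n$ coordinates, so that no stochastic calculus is needed.

\subsection{Two triangular maps}

Let $\gamma(u)\defeq(2\pi)^{-n/2}e^{-|u|^2/2}$. For $r\in[0,1)$ and $u,v\in\R^n$, let
\[
k_r(u,v)\defeq\frac{1}{(2\pi)^n(1-r^2)^{n/2}}\exp\left(-\frac{|u|^2-2r\langle u,v\rangle+|v|^2}{2(1-r^2)}\right),
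\qquad
\E_rF\defeq\int_{\R^{2n}}F\,k_r\,du\,dv.
\]
This is the density of a pair of standard Gaussian vectors with correlation $r$. Both marginals of $k_r$ equal $\gamma$, and $k_0(u,v)=\gamma(u)\gamma(v)$.

\begin{definition}
A bounded Borel map $X=(X_1,\dots,X_n):\R^n\to\R^n$ is lower (resp.\ upper) triangular if each $X_i$ is non-decreasing in $u_i$ and depends only on $u_1,\dots,u_i$ (resp.\ $u_i,\dots,u_n$). In either case, set $J_X\defeq\prod_{i=1}^n\partial_iX_i$.
\end{definition}

Here $\partial_iX_i$ is the classical partial derivative, which exists almost everywhere by monotonicity. The key estimate is the following.

\begin{proposition}\label{cov}
Let $\rho\in(0,1)$. For $X$ lower triangular and $Y$ upper triangular, with $\log J_X$ and $\log J_Y$ integrable against $\gamma$,
\[
\E_\rho\langle X(u),Y(v)\rangle-\E_0\langle X(u),Y(v)\rangle
\geq n\log(e\rho)+\int_{\R^n}(\log J_X+\log J_Y)\,\gamma.
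\]
\end{proposition}

The reason is that, for smooth maps, the derivative of $\E_r\langle X,Y\rangle$ in $r$ is $\sum_{i,j}\E_r[\partial_jX_i\,\partial_jY_i]$. Since the maps are triangular in opposite orders, only the terms with $i=j$ survive, and these are bounded below in terms of the Jacobians. We apply the proposition to maps transporting $\gamma$ to the densities proportional to $e^{-f}$ and $e^{-f^{*,p}}$.

The individual ingredients are classical. Triangular maps are due to Rosenblatt \cite{Ros} and Knothe \cite{Knothe}, and the formula for $\partial_rk_r$ is Plackett's \cite{Plackett}. Talagrand \cite{Tal} combined monotone transport with $t\geq1+\log t$, and Barthe \cite{Barthe} and Rioul \cite{Rioul} proved sharp inequalities by transporting several densities from Gaussians at once. A covariance bound of this kind, with one of the two marginals Gaussian, appears in the work of Bai--Wu--\"Ozg\"ur \cite{BWO}. We have not found the pairing of opposite triangular maps, or Proposition \ref{cov}, in the literature.

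\bigskip
\noindent\textbf{Organization.} In \S\ref{existence} we recall the construction of triangular maps, and in \S\ref{covariance} we prove Proposition \ref{cov}. Theorem \ref{main} is proved in \S\ref{core} for truncated functions with barycenter at the origin, and the truncation is removed in \S\ref{finish}. No result from the works cited above is assumed.

\section{Triangular maps}

\subsection{Existence}\label{existence}

The next lemma is standard. We include the proof to show that it requires no regularity.

\begin{lemma}\label{knothe}
Let $\mu$ be a bounded Borel probability density on $\R^n$ with bounded support. There exists a lower triangular map $X$ that pushes $\gamma$ forward to $\mu$ and satisfies
\begin{equation}\label{jacobian}
\mu(X(u))\,J_X(u)=\gamma(u)\quad\text{for almost every }u.
\end{equation}
There also exists an upper triangular map with the same properties.
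\end{lemma}

\begin{proof}
Let $n=1$, and let $F$ and $\Phi$ be the distribution functions of $\mu$ and $\gamma$. The function
\[
X(u)\defeq\min\{t:F(t)\geq\Phi(u)\}
\]
is non-decreasing, and takes values in any closed interval containing the support of $\mu$. It pushes $\gamma$ forward to $\mu$, because $X(u)\leq t$ if and only if $\Phi(u)\leq F(t)$. Since $F$ is continuous, $F\circ X=\Phi$. Now $F'=\mu$ outside a null set $N$, and $X^{-1}(N)$ is null because its Gaussian measure is $\int_N\mu=0$. The chain rule therefore gives $\mu(X)X'=\gamma$ almost everywhere.

For general $n$, choose $R$ so that $\mu$ vanishes outside $[-R,R]^n$, and factor $\mu$ into Borel conditional densities,
\[
\mu(x)=\prod_{i=1}^n\mu_i(x_i\mid x_1,\dots,x_{i-1})\quad\text{almost everywhere}.
\]
Here $\mu_i$ is the quotient of two consecutive marginal densities, taken to be uniform on $[-R,R]$ where the denominator vanishes. Recursively, let $u_i\mapsto X_i(u_1,\dots,u_i)$ be the one-dimensional map for the density $\mu_i(\,\cdot\mid X_1(u),\dots,X_{i-1}(u))$. Then $|X_i|\leq R$, and $X_i$ is Borel since
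\[
\{X_i\leq t\}=\Big\{u:\Phi(u_i)\leq\int_{-\infty}^t\mu_i(s\mid X_1(u),\dots,X_{i-1}(u))\,ds\Big\}.
\]
Integrating successively in $u_n,\dots,u_1$ shows that $X$ pushes $\gamma$ forward to $\mu$. By Fubini's theorem, $\mu_i(X_i\mid X_1,\dots,X_{i-1})\,\partial_iX_i=\Phi'(u_i)$ for almost every $u$, and the product of these $n$ identities is \eqref{jacobian}. For the upper triangular map, list the coordinates in reverse order.
\end{proof}

\subsection{An inequality for the covariance}\label{covariance}

\begin{proof}[Proof of Proposition \ref{cov}]
The Fourier transform of $k_r$ is $\exp(-\frac12|\xi|^2-r\langle\xi,\eta\rangle-\frac12|\eta|^2)$, so
\[
\partial_rk_r=\sum_{j=1}^n\partial_{u_j}\partial_{v_j}k_r.
\]
Let $c(r)\defeq\E_r\langle X(u),Y(v)\rangle$. As $X$ and $Y$ are bounded, we may differentiate under the integral sign: for $r\in[0,1)$,
\[
c'(r)=\sum_{i,j=1}^n\int_{\R^{2n}}X_i(u)Y_i(v)\,\partial_{u_j}\partial_{v_j}k_r\,du\,dv.
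\]
If $j>i$, then $X_i(u)Y_i(v)$ does not depend on $u_j$, and integrating in $u_j$ first gives zero. If $j<i$, it does not depend on $v_j$, and integrating in $v_j$ first gives zero.

If $j=i$, fix all variables except $u_i$ and $v_i$, so that $X_i$ and $Y_i$ become bounded non-decreasing functions of one variable. Their Stieltjes measures satisfy $dX_i\geq\partial_iX_i\,du_i$ and $dY_i\geq\partial_iY_i\,dv_i$. Integrating by parts once in each variable,
\[
\int_{\R^2}X_iY_i\,\partial_{u_i}\partial_{v_i}k_r\,du_i\,dv_i
=\int_{\R^2}k_r\,dX_i\,dY_i
\geq\int_{\R^2}\partial_iX_i\,\partial_iY_i\,k_r\,du_i\,dv_i.
\]
Hence $c'(r)\geq\E_r\sum_i\partial_iX_i(u)\,\partial_iY_i(v)$. Applying $t\geq1+\log t$ to each $t=\rho\,\partial_iX_i\,\partial_iY_i$,
\[
\rho\,c'(r)\geq n\log(e\rho)+\E_r\big[\log J_X(u)+\log J_Y(v)\big]
=n\log(e\rho)+\int_{\R^n}(\log J_X+\log J_Y)\,\gamma,
\]
because both marginals of $k_r$ are $\gamma$. By the mean value theorem, $c(\rho)-c(0)=\rho\,c'(r)$ for some $r\in(0,\rho)$, which completes the proof.
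\end{proof}

\section{\texorpdfstring{Proving the functional $L^p$-Santal\'o inequality}{Proving the functional Lp-Santalo inequality}}

\subsection{Truncated functions}\label{core}

\begin{lemma}\label{bounded}
Let $p\in(0,\infty)$. Let $f$ be a Borel function that is bounded on a bounded set of positive measure and equals $\infty$ elsewhere. If $b(f)=0$, then $\M_p(f)\leq\M_p(|x|^2/2)$.
\end{lemma}

\begin{proof}
Adding a constant, assume $V(f)=1$. The function $g\defeq f^{*,p}$ is finite and continuous. Fix a ball $B\subset\R^n$, and let
\[
Z\defeq\int_Be^{-g(y)}dy,\qquad\rho\defeq\sqrt{\frac{p}{p+1}}.
\]
Since $B$ is arbitrary, it suffices to show $Z\leq\M_p(|x|^2/2)$. By Lemma \ref{knothe}, there are a lower triangular map $X$ pushing $\gamma$ forward to $e^{-f}$, and an upper triangular map $Y$ pushing $\gamma$ forward to $Z^{-1}e^{-g}\mathbf{1}_B$. The functions $f\circ X$ and $g\circ Y$ are essentially bounded, hence so is
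\[
W(u,v)\defeq\langle X(u),Y(v)\rangle-f(X(u))-g(Y(v)).
\]
We estimate $\E_\rho W$ from both sides.

\smallskip
\noindent\textit{Step 1: Lower bound.} By \eqref{jacobian}, almost everywhere
\[
\log J_X=f\circ X+\log\gamma,\qquad\log J_Y=g\circ Y+\log Z+\log\gamma.
\]
Both are integrable against $\gamma$, and $\int\gamma\log\gamma=-\frac n2\log(2\pi e)$. Moreover, $\E_0\langle X,Y\rangle=\langle\int X\gamma,\int Y\gamma\rangle=0$, because $\int X\gamma=b(f)=0$. Proposition \ref{cov} thus reads
\[
\E_\rho\langle X,Y\rangle\geq n\log(e\rho)+\int_{\R^n}(f\circ X+g\circ Y)\,\gamma+\log Z-n\log(2\pi e).
\]
As the marginals of $k_\rho$ are $\gamma$, this is
\begin{equation}\label{lower}
\E_\rho W\geq\log Z-n\log\frac{2\pi}{\rho}.
\end{equation}

\smallskip
\noindent\textit{Step 2: Upper bound.} By the definition of $g=f^{*,p}$, for every $v$,
\[
\int_{\R^n}e^{pW(u,v)}\gamma(u)\,du
=e^{-pg(Y(v))}\int_{\R^n}e^{p(\langle x,Y(v)\rangle-f(x))}e^{-f(x)}dx=1.
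\]
Therefore $\E_0e^{pW}=1$, and by Jensen's inequality,
\[
0=\log\E_\rho\Big[e^{pW}\frac{k_0}{k_\rho}\Big]\geq p\,\E_\rho W-\E_\rho\log\frac{k_\rho}{k_0}.
\]
Since $\E_\rho|u|^2=\E_\rho|v|^2=n$ and $\E_\rho\langle u,v\rangle=n\rho$, the quadratic terms in $\log(k_\rho/k_0)$ have total mean zero. Hence $\E_\rho\log(k_\rho/k_0)=-\frac n2\log(1-\rho^2)=\frac n2\log(1+p)$, and
\begin{equation}\label{upper}
\E_\rho W\leq\frac{n}{2p}\log(1+p).
\end{equation}

Combining \eqref{lower} and \eqref{upper} gives $Z\leq(2\pi/\rho)^n(1+p)^{\frac{n}{2p}}$, which equals $\M_p(|x|^2/2)$ by \eqref{gauss}.
\end{proof}

\subsection{Finishing the proof}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
Changing $f$ on a null set, assume it is Borel. Let $f_m$ equal $f$ on the set $\{x:|x|\leq m,\ |f(x)|\leq m\}$ and $\infty$ elsewhere. By monotone convergence, $V(f_m)\to V(f)$. For large $m$ we then have $V(f_m)>0$, so $b_m\defeq b(f_m)$ is defined and Lemma \ref{bounded} applies to $T_{b_m}f_m$. Since $f\leq f_m$, formula \eqref{explicit} gives
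\begin{equation}\label{trunc}
\M_p(T_{b_m}f)\leq\Big(\frac{V(f)}{V(f_m)}\Big)^{1+\frac1p}\M_p(T_{b_m}f_m)
\leq\Big(\frac{V(f)}{V(f_m)}\Big)^{1+\frac1p}\M_p(|x|^2/2).
\end{equation}
Letting $m\to\infty$ proves the first assertion.

If $\int|x|e^{-f}<\infty$, then $b_m\to b(f)$ by dominated convergence. A change of variables shows $(T_af)^{*,p}(y)=f^{*,p}(y)-\langle a,y\rangle$, so
\[
\M_p(T_af)=V(f)\int_{\R^n}e^{\langle a,y\rangle-f^{*,p}(y)}dy.
\]
By Fatou's lemma, this is lower semi-continuous in $a$. The second assertion now follows from \eqref{trunc}.
\end{proof}

\begin{remark}
The choice of $\rho$ is dictated by the extremizer. For $f=|x|^2/2$, and without truncation, the two maps are $X(u)=u$ and $Y(v)=v/\rho$. Then $\rho\,\partial_iX_i\,\partial_iY_i=1$ and $e^{pW}=k_\rho/k_0$, so both \eqref{lower} and \eqref{upper} are equalities.
\end{remark}

\begin{remark}
The Legendre transform $f^*$ satisfies $f^{*,p}\leq f^*$, and \eqref{gauss} tends to $(2\pi)^n$ as $p\to\infty$. The argument therefore also proves the functional Santal\'o inequality $V(f)V(f^*)\leq(2\pi)^n$ for $b(f)=0$ \cite{AKM,Lehec09}.
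\end{remark}

\end{document}
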